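\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Crossing matrices of positive pure braids:\\ a counterexample, a threshold and NP-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conjecture of Burillo, Gutierrez, Krsti\'c and Nitecki on crossing matrices of positive pure braids is disproved for every number of strands $n\ge 10$. The conjectured criterion becomes valid when all nonzero entries reach a threshold asymptotic to $n/8$, and recognition of crossing matrices is NP-complete even when the entries are $0$ and $1$.
\end{abstract}

\tableofcontents

\section{Introduction}

One of the simplest invariants of a braid is its crossing matrix, which records the signed number of times each strand passes over each other strand. For a pure braid it is the matrix of linking numbers, and every symmetric integer matrix with zero diagonal occurs. The situation changes when the braid is required to be positive. Crossings can no longer cancel, so two strands with linking number zero never meet in the diagram, and each of them restricts the motion of the other.

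Burillo, Gutierrez, Krsti\'c and Nitecki \cite{BGKN} studied this question in 2002. They isolated a necessary condition on triples of strands, called T0, and conjectured that it characterizes the crossing matrices of positive pure braids. Gutierrez and Nitecki \cite{GN} later gave a finite algorithm that lists the positive braids with a given matrix. The conjecture was proved for at most five strands by Shimizu and Yaguchi \cite{SY}, and for six strands by Ozawa, Shimizu and Yaguchi \cite{OSY}. For recent work on crossing matrices see \cite{SY2}.

A closely related notion has been studied in the theory of partially ordered sets. Golumbic, Rotem and Urrutia \cite{GRU} represented a poset by graphs of functions and defined its crossing number, and Sidney, Sidney and Urrutia \cite{SSU} showed that this number can be arbitrarily large. The connection with braids seems to have gone unnoticed. Once it is made, the failure of the conjecture for \emph{some} number of strands can be deduced from \cite{SSU}, or from the enumeration of string graphs by Pach and T\'oth \cite{PT}. These results do not determine how far the conjecture is from the truth, nor whether a better criterion can replace it. Our proofs do not use them.

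This paper answers both questions. We give an explicit counterexample on ten strands. We then find, asymptotically in the number $n$ of strands, how large the nonzero entries must be for T0 to be sufficient: the answer is $n/8$. Finally, we prove that recognizing crossing matrices of positive pure braids is NP-complete, and that no condition on a bounded number of strands characterizes them. All three results come from one construction, in which a single required crossing forces many strands into prescribed positions at the same moment. In the last section we apply it to the crossing number of posets.

\section{Definitions and formulation of the problems}

A \emph{positive word} on $n$ strands is a word in the Artin generators $\sigma_1,\dots,\sigma_{n-1}$, without inverses. We number the strands by their initial positions and place the letters, in order, at distinct moments of an open time interval. At every other moment the strands have a left-to-right order, and the letter $\sigma_p$ exchanges the strands in positions $p$ and $p+1$. The word is \emph{pure} if the final order equals the initial one. To insert a word ``at'' a moment means to place its letters immediately after that moment.

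In a positive word two strands pass over each other alternately. For pure words the crossing matrix of \cite{BGKN} therefore takes the following form.

\begin{definition}[Realizable matrix]
A positive pure word \emph{realizes} a symmetric $n\times n$ matrix $M$ with zero diagonal if strands $i$ and $j$ cross exactly $2M_{ij}$ times for all $i\ne j$. The matrix is \emph{realizable} if such a word exists.
\end{definition}

\begin{definition}[T0 matrix]
A \emph{T0 matrix} is a symmetric matrix of nonnegative integers, with zero diagonal, such that
\begin{equation}\label{T0}
i<j<k,\quad M_{ik}>0\qquad\Longrightarrow\qquad M_{ij}>0\ \text{ or }\ M_{jk}>0 .
\end{equation}
\end{definition}

Equivalently, the relation ``$i<j$ and $M_{ij}=0$'' is a strict partial order. We denote this poset by $P(M)$.

Given a word and strands $i<j$, let $I_{ij}$ be the set of moments at which $j$ is to the left of $i$.

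\begin{lemma}\label{basic}
Let a word realize $M$. Then $I_{ij}$ is empty exactly when $M_{ij}=0$, and it is an interval when $M_{ij}=1$. The matrix $M$ is T0, and all its principal submatrices are realizable.
\end{lemma}

\begin{proof}
The relative order of two strands changes exactly at their crossings, which gives the first statement. For $i<j<k$ we have $I_{ik}\subset I_{ij}\cup I_{jk}$, which gives (\ref{T0}). Principal submatrices are realized by deleting strands.
\end{proof}

A \emph{tour} is a finite sequence of linear orders of $\{1,\dots,n\}$ that begins and ends with the natural order. Let $c_{ij}$ be the number of steps of the tour at which the relative order of $i$ and $j$ changes. This number is even.

\begin{lemma}\label{tour}
A T0 matrix $M$ is realizable if and only if there is a tour with $c_{ij}\le 2M_{ij}$ for all $i\neq j$, and with $c_{ij}>0$ whenever $M_{ij}>0$. The tour can be chosen with at most $\binom n2+1$ steps.
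\end{lemma}

\begin{proof}
Any linear order can be changed into any other by adjacent transpositions, exchanging once each pair on which they disagree and no other pair. A tour thus gives a positive pure word in which $i$ and $j$ cross $c_{ij}$ times. For each pair with $M_{ij}>0$, choose a letter $\sigma_p$ at which it crosses and replace this letter by $\sigma_p^{1+2M_{ij}-c_{ij}}$. The exponent is odd and positive, so no other crossing is affected, and the new word realizes $M$.

Conversely, take a word realizing $M$ and choose one moment, free of crossings, in each nonempty $I_{ij}$. List the orders at these moments chronologically and add the natural order at both ends. This tour has the required properties.
\end{proof}

We shall treat three problems.

\medskip\noindent
\textbf{1. Sufficiency of T0.} The conjecture of \cite{BGKN} states that every T0 matrix is realizable. In Section \ref{s:example} we disprove it for all $n\ge10$.

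\medskip\noindent
\textbf{2. The threshold of realizability.} By Lemma \ref{tour}, increasing the nonzero entries of a realizable matrix keeps it realizable. This suggests the following quantity.

\begin{definition}
The \emph{threshold} $\kappa(n)$ is the least integer $k\ge1$ such that every $n\times n$ T0 matrix whose nonzero entries are all at least $k$ is realizable.
\end{definition}

The conjecture says that $\kappa(n)=1$. In Section \ref{s:threshold} we show that $\kappa(n)$ is finite and find its asymptotics.

\medskip\noindent
\textbf{3. Recognition.} One may hope to repair the conjecture by adding further conditions to T0. In Section \ref{s:np} we determine the complexity of deciding realizability.

\section{Realization of T0 matrices: a counterexample}\label{s:example}

\subsection{Junctions}

A \emph{block} is a set of strands with consecutive numbers. The following configuration extends the ``standard example'' of Dushnik and Miller \cite{DM}, which corresponds to an empty middle block.

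\begin{definition}[Junction]
Let $A$, $G$, $B$ be three consecutive blocks, listed from left to right, with $G$ possibly empty. Let $A=\{a_i\}$ and $B=\{b_i\}$ be indexed, in any order, by the same set of labels. For each label $i$ let $L_i$ be a subset of $G$. These data form a \emph{junction} of the matrix $M$ if:
\begin{itemize}
\item[(i)] all off-diagonal entries within $A$ and within $B$ are positive;
\item[(ii)] the positive entries joining two of the three blocks are exactly those of the pairs
\[
(a_i,b_i),\qquad (a_i,g)\ \text{ for } g\in L_i,\qquad (g,b_i)\ \text{ for } g\in G\setminus L_i;
\]
\item[(iii)] $M_{gg'}>0$ whenever $g<g'$, $g\in G\setminus L_i$ and $g'\in L_i$ for some $i$.
\end{itemize}
\end{definition}

\begin{lemma}\label{junction}
Let $A,G,B$ form a junction of $M$.

1) If the restriction of $M$ to $G$ is T0, so is its restriction to $A\cup G\cup B$.

2) In any word realizing $M$ there are distinct moments $t_i$ such that, at the moment $t_i$, the strand $a_i$ is rightmost in $A$, the strand $b_i$ is leftmost in $B$, and all of $L_i$ is to the left of all of $G\setminus L_i$.
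\end{lemma}

\begin{proof}
1. Let $x<y<z$ and $M_{xz}>0$. If $y\in A$, then $x\in A$ and $M_{xy}>0$. If $y\in B$, then likewise $M_{yz}>0$. Let $y\in G$. If $x,z\in G$, the hypothesis applies. Otherwise there is a label $i$ for which one of three cases holds.
\begin{itemize}
\item $x=a_i$ and $z=b_i$. Then (ii) gives $M_{xy}>0$ or $M_{yz}>0$.
\item $x=a_i$ and $z\in L_i$. If $y\in L_i$, then $M_{xy}>0$ by (ii). If not, then $M_{yz}>0$ by (iii).
\item $x\in G\setminus L_i$ and $z=b_i$. If $y\notin L_i$, then $M_{yz}>0$ by (ii). If $y\in L_i$, then $M_{xy}>0$ by (iii).
\end{itemize}

2. Choose a moment $t_i$, free of crossings, at which $b_i$ is to the left of $a_i$. The strands of $(A\setminus\{a_i\})\cup L_i$ never cross $b_i$, so they are to the left of $b_i$. The strands of $(G\setminus L_i)\cup(B\setminus\{b_i\})$ never cross $a_i$, so they are to the right of $a_i$. All three assertions follow. The moments are distinct because $A$ has only one rightmost strand.
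\end{proof}

\subsection{A matrix on ten strands}

\begin{theorem}\label{ten}
The matrix
\[
M=\begin{pmatrix}
0&0&0&1&0&0&0&0&0&0\\
0&0&1&1&0&1&1&0&0&0\\
0&1&0&1&1&0&0&1&0&0\\
1&1&1&0&0&1&0&0&1&0\\
0&0&1&0&0&1&1&0&1&0\\
0&1&0&1&1&0&0&1&0&0\\
0&1&0&0&1&0&0&1&1&1\\
0&0&1&0&0&1&1&0&1&0\\
0&0&0&1&1&0&1&1&0&0\\
0&0&0&0&0&0&1&0&0&0
\end{pmatrix}
\]
is T0 and is not realizable. The conjecture of \cite{BGKN} is false for every $n\ge10$.
\end{theorem}

\begin{proof}
Strands $2,\dots,9$ form a junction with
\[
(a_1,a_2,a_3)=(2,3,4),\qquad G=\{5,6\},\qquad (b_1,b_2,b_3)=(7,8,9),
\]
and with $L_1=L_3=\{6\}$, $L_2=\{5\}$. The only other positive entries above the diagonal are $M_{1,4}$ and $M_{7,10}$. They satisfy (\ref{T0}) because $M_{24}=M_{34}=M_{78}=M_{79}=1$. By Lemma \ref{junction}, $M$ is T0.

Suppose that a word realizes $M$. Strands $2$ and $3$ never cross $1$, so the nonempty set $I_{1,4}$ lies in $I_{24}\cap I_{34}$. Strands $8$ and $9$ never cross $10$, so the nonempty set $I_{7,10}$ lies in $I_{78}\cap I_{79}$. By Lemma \ref{basic}, the three sets
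\[
J_1=I_{78}\cup I_{79},\qquad J_2=I_{56},\qquad J_3=I_{24}\cup I_{34}
\]
are therefore intervals. Lemma \ref{junction} gives three distinct moments with the following properties:
\[
\begin{array}{c|ccc|cc}
 &\text{rightmost in }A&\text{leftmost in }G&\text{leftmost in }B&\text{lies in}&\text{not in}\\ \hline
t_1&2&6&7&J_2,\ J_3&J_1\\
t_2&3&5&8&J_1,\ J_3&J_2\\
t_3&4&6&9&J_1,\ J_2&J_3
\end{array}
\]
One of these moments, say $t_i$, lies between the other two. The interval $J_i$ contains those two and does not contain $t_i$, a contradiction.

For $n>10$, append zero rows and columns and apply Lemma \ref{basic}.
\end{proof}

\begin{remark}
The last step is the asteroidal triple argument of Lekkerkerker and Boland \cite{LB}. It does not involve the signs of crossings. Hence $2M$ is not the matrix of crossing counts of any pure braid projection, that is, not a CN matrix in the sense of \cite{OSY}.
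\end{remark}

\section{Realization of T0 matrices: the threshold}\label{s:threshold}

We need three standard results.
\begin{itemize}
\item Hiraguchi's theorem \cite{H}: a partial order on $n\ge4$ elements is the intersection of at most $\lfloor n/2\rfloor$ linear orders.
\item Azuma's inequality \cite{AS}: a martingale with $d$ increments, each at most $c$ in absolute value, increases by at least $u$ with probability at most $\exp(-u^2/(2c^2d))$.
\item The Chernoff bound \cite{AS}: a sum of $m$ independent fair bits is at most $m/2-u$ with probability at most $\exp(-2u^2/m)$.
\end{itemize}
Logarithms are natural.

\begin{theorem}\label{threshold}
As $n\to\infty$,
\[
\frac n8-O\bigl(n^{2/3}\log^{1/3}n\bigr)\ \le\ \kappa(n)\ \le\ \frac n8+3\sqrt{n\log n}+2 .
\]
In particular, $\kappa(n)/n\to 1/8$.
\end{theorem}

\begin{proof}
1. \emph{The upper bound.} Let $M$ be a T0 matrix of size $n\ge4$, and put $d=\lfloor n/2\rfloor$. Choose $d$ linear orders, with repetitions if necessary, whose intersection is $P(M)$. Arrange them in a uniformly random sequence and add the natural order at both ends. In this tour $c_{ij}=0$ if $M_{ij}=0$, and $c_{ij}>0$ if $M_{ij}>0$.

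Fix a pair $i<j$. Then $c_{ij}\le X+2$, where $X$ counts the changes in the $d-1$ inner steps. If $i$ precedes $j$ in exactly $a$ of the $d$ orders, then
\[
\mathbb E X=(d-1)\,\frac{2a(d-a)}{d(d-1)}\le\frac d2 .
\]
Reveal the random sequence one term at a time. Given the earlier terms, the completions corresponding to two choices of the next term are matched by a transposition of two terms. Such a transposition changes $X$ by at most $4$. Hence the conditional expectations of $X$ form a martingale with increments at most $4$, and
\[
\mathbb P\Bigl(X\ge \tfrac d2+8\sqrt{d\log n}\Bigr)\le n^{-2}.
\]
There are fewer than $n^2$ pairs, so some tour satisfies
\[
c_{ij}\le\frac d2+8\sqrt{d\log n}+2\le 2\Bigl(\frac n8+3\sqrt{n\log n}+1\Bigr)
\]
for all of them. Lemma \ref{tour} gives the upper bound.

2. \emph{The lower bound.} For large $n$ put
\[
m=\bigl\lceil n^{2/3}\log^{1/3}n\bigr\rceil,\qquad N=\lfloor n/2\rfloor-m .
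\]
Two independent uniform vectors in $\{0,1\}^m$ differ in at most $m/2-\sqrt{m\log n}$ coordinates with probability at most $n^{-2}$. So there are vectors $v_1,\dots,v_N$, any two of which differ in more coordinates than this.

Form a junction with labels $1,\dots,N$, whose middle block $G$ consists of $m$ disjoint pairs of strands. Make all off-diagonal entries within $G$ positive. Let $L_i$ contain exactly one strand of the $h$-th pair: the first or the second, according to the $h$-th coordinate of $v_i$. Give every positive entry the value $\kappa(n)$, and append a zero row and column if $n$ is odd. By Lemma \ref{junction} this $n\times n$ matrix is T0, so it is realizable.

Take a realizing word and its moments $t_1,\dots,t_N$. Since the word is pure, we may close the time interval into a circle, which these moments cut into $N$ arcs. At the moment $t_i$ the order within each of the $m$ pairs is given by $v_i$. On an arc with ends $t_i$ and $t_j$, every pair at which $v_i$ and $v_j$ differ must cross. Counting the crossings within the $m$ pairs gives
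\[
2m\,\kappa(n)\ge N\Bigl(\frac m2-\sqrt{m\log n}\Bigr).
\]
Therefore
\[
\kappa(n)\ge\frac N4-\frac N2\sqrt{\frac{\log n}{m}}=\frac n8-O\bigl(n^{2/3}\log^{1/3}n\bigr).\qedhere
\]
\end{proof}

\section{Realization of T0 matrices: the complexity}\label{s:np}

We now join many junctions in a chain. One kind of block will carry the cyclic order of the moments $t_i$ from each junction to the next. A second kind will impose a condition on four of these moments.

\subsection{Two kinds of blocks}

A triple of distinct real numbers is \emph{positively oriented} if one of its cyclic shifts is increasing, and \emph{negatively oriented} otherwise.

\begin{lemma}\label{layer}
Let $x<y<z$ be strands of a positive pure word, any two of which cross exactly twice. Suppose that each strand $s\in\{x,y,z\}$ is leftmost of the three at a moment $l_s$, and rightmost at a moment $r_s$. Then:

1) $r_z$ does not lie between $r_x$ and $r_y$;

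2) the triples $(l_x,l_y,l_z)$ and $(r_x,r_y,r_z)$ have the same orientation.
\end{lemma}

\begin{proof}
The order of the three strands performs a closed walk of six steps on the hexagon
\[
xyz,\quad xzy,\quad zxy,\quad zyx,\quad yzx,\quad yxz,
\]
starting at $xyz$. The two ends of a side are exactly the orders with a given leftmost strand, or exactly those with a given rightmost strand. By hypothesis the walk visits at least one end of every side.

A walk with three steps in each direction stays within four consecutive vertices, and so misses both ends of some side. Hence the walk goes once around the hexagon. In the direction displayed, the rightmost strand is successively $z,y,x,z$, and the leftmost strand is successively $x,z,y,x$. Both statements follow. The other direction is obtained by reversing time.
\end{proof}

\begin{definition}[Test block]
A \emph{test block} consists of four strands, numbered here $1,2,3,4$, whose only positive entries above the diagonal are $M_{12}=M_{34}=M_{14}=1$. Its \emph{marked subsets} are
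\[
K_1=\{2\},\qquad K_2=\{1\},\qquad K_3=\{1,2,3\},\qquad K_4=\{1,2,4\}.
\]
\end{definition}

The matrix of a test block is T0. Each marked subset, and also the empty set, satisfies condition (iii) in the definition of a junction.

\begin{lemma}\label{test}
Let $\tau_1,\dots,\tau_4$ be distinct moments. A test block has a realization in which $K_p$ is to the left of its complement at the moment $\tau_p$, for $p=1,\dots,4$, if and only if the sequence $\tau_1,\tau_2,\tau_3,\tau_4$ is not monotone.
\end{lemma}

\begin{proof}
Let $H$ be the set of moments lying strictly on the same side of $\tau_2$ as $\tau_1$. Let $H'$ be the set of moments lying strictly on the same side of $\tau_3$ as $\tau_4$. These sets are disjoint exactly when the sequence is monotone.

In a realization as in the statement, the interval $I_{12}$ contains $\tau_1$ but not $\tau_2$, so $I_{12}\subset H$. Similarly $I_{34}\subset H'$. Since $M_{24}=M_{13}=0$, the nonempty set $I_{14}$ lies in $I_{12}\cap I_{34}$. Thus $H$ and $H'$ meet.

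Conversely, choose $\tau\in H\cap H'$ different from all $\tau_p$. Choose closed intervals $I\subset H$ and $I'\subset H'$ whose interiors contain $\tau,\tau_1$ and $\tau,\tau_4$ respectively. Take their four ends to be distinct from each other and from all $\tau_p$. Place $\sigma_1$ at both ends of $I$, place $\sigma_3$ at both ends of $I'$, and insert $\sigma_2^2$ at $\tau$. At the moment $\tau$ the order is $2,1,4,3$, so the inserted letters cross strands $1$ and $4$. This word is the required realization.
\end{proof}

\subsection{Reduction from hypergraph colouring}

A \emph{proper colouring} of a $3$-uniform hypergraph is a colouring of its vertices in two colours with no monochromatic edge. Deciding whether one exists is NP-complete \cite{L}.

\begin{theorem}\label{np}
Deciding whether a matrix is the crossing matrix of a positive pure braid is NP-complete. It remains NP-complete for T0 matrices with entries $0$ and $1$.
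\end{theorem}

\begin{proof}
Condition T0 can be checked in polynomial time, and the tour of Lemma \ref{tour} is a certificate of polynomial size. So the problem is in NP, even when the entries are written in binary.

1. \emph{The matrix.} Take a $3$-uniform hypergraph with vertices $1,\dots,m$ and edges $e_1,\dots,e_s$. We use blocks $A_0,\dots,A_{2s}$, called \emph{layers}, and test blocks $G_1,\dots,G_s$, in the order
\[
A_0,\ A_1,\ G_1,\ A_2,\ A_3,\ G_2,\ A_4,\ \dots,\ A_{2s-1},\ G_s,\ A_{2s}.
\]
Each layer has $m+2$ strands, labelled $0,1,\dots,m+1$. The labels increase from left to right in odd layers and decrease in even layers. For $h=1,\dots,s$ we form two junctions:
\begin{itemize}
\item $A_{2h-2},\varnothing,A_{2h-1}$;
\item $A_{2h-1},G_h,A_{2h}$, where, for $e_h=\{i<j<k\}$,
\[
L_0=K_1,\qquad L_i=K_2,\qquad L_j=K_3,\qquad L_k=K_4,
\]
and the sets $L$ of all other labels are empty.
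\end{itemize}
Every entry required to be positive by these junctions and test blocks is $1$. All other entries are $0$. Each positive entry belongs to a junction, and the strands of a junction are consecutive. By Lemma \ref{junction} the resulting matrix $M$ is T0. Its size is $(2s+1)(m+2)+4s$.

2. \emph{From a word to a colouring.} Let a word realize $M$. In each junction choose moments $t_0,\dots,t_{m+1}$ by Lemma \ref{junction}. Two successive junctions share a layer. The strand of this layer with label $i$ is leftmost at the moment $t_i$ of the first junction, and rightmost at the moment $t_i$ of the second. So Lemma \ref{layer} applies to any three strands of the layer. By its second statement, the orientation of $(t_0,t_i,t_{m+1})$ is the same in all junctions. Colour the vertex $i$ by this orientation.

Consider the junction containing $G_h$. Its left layer has increasing labels, so the first statement of Lemma \ref{layer} gives
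\begin{equation}\label{valley}
t_z\ \text{ is not between }\ t_x\ \text{ and }\ t_y\qquad(0\le x<y<z\le m+1).
\end{equation}
In particular, $t_{m+1}$ is the earliest or the latest of these moments. Hence $(t_0,t_i,t_{m+1})$ is positively oriented exactly when $t_i>t_0$.

Suppose that $e_h=\{i<j<k\}$ is monochromatic. Then $t_i,t_j,t_k$ lie on one side of $t_0$. Applying (\ref{valley}) to the labels $0,i,j$ and to the labels $0,j,k$, we find that $t_0,t_i,t_j,t_k$ is monotone. This contradicts Lemma \ref{test} for the strands of $G_h$. So the colouring is proper.

3. \emph{From a colouring to a word.} Let a proper colouring be given. In each layer we use the sequence of orders obtained by projecting points of a circle onto a rotating line, as in \cite{GP}. Choose generic numbers
\[
\pi>\alpha_0>\alpha_1>\dots>\alpha_{m+1}>0 .
\]
Put $\theta_i=2\pi-\alpha_i$ if $i$ is a vertex of the second colour, and $\theta_i=\alpha_i$ for all other labels. Let the time $t$ run from $0$ to $2\pi$. Order the strands of every odd layer by the values $\cos(t-\theta_i)$, and those of every even layer by the values $-\cos(t-\theta_i)$. Simultaneous crossings in different layers commute and may be taken in either order.

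At $t=0$ and $t=2\pi$ each layer is in its initial order, and any two of its strands cross exactly twice. At $t=\theta_i$ the strand with label $i$ is rightmost in odd layers and leftmost in even layers. At $t=\theta_i+\pi \pmod{2\pi}$ the reverse holds.

Vertices of the first colour have $\theta_i<\theta_0$, and vertices of the second have $\theta_i>\theta_0$. So for every edge $e_h=\{i<j<k\}$ the sequence $\theta_0,\theta_i,\theta_j,\theta_k$ is not monotone. Realize $G_h$ by Lemma \ref{test} with these four moments, keeping its crossings away from all the moments already used. Now all entries within blocks are realized, and strands of different blocks do not cross.

Finally, take a junction $A,G,B$ and a label $i$. Consider the moment $\theta_i$ if $A$ is an odd layer, and the moment $\theta_i+\pi\pmod{2\pi}$ if it is even. At this moment the strands
\[
a_i,\quad L_i,\quad G\setminus L_i,\quad b_i
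\]
stand consecutively in this order. Insert the positive word in which $a_i$ moves right across $L_i$, then $b_i$ moves left across $G\setminus L_i$, then $a_i$ and $b_i$ cross twice, and then both return to their places. This word restores the order of the strands. It creates exactly two crossings for each pair listed in (ii) for the label $i$, and no others. After doing this for all junctions and labels we obtain a word realizing $M$.
\end{proof}

Thus, unless $\mathrm{P}=\mathrm{NP}$, no criterion that can be checked in polynomial time can replace T0. Criteria involving a bounded number of strands are excluded unconditionally.

\begin{corollary}
For every $r$ there is a nonrealizable T0 matrix, with entries $0$ and $1$, all of whose principal submatrices of size at most $r$ are realizable.
\end{corollary}

\begin{proof}
Take a cycle of odd length $\ell>\max(r,2)$ and three further vertices $u,v,w$. The edges of the hypergraph are $\{u,v,w\}$ and all triples consisting of two adjacent vertices of the cycle and one of $u,v,w$. In any colouring, two adjacent vertices of the cycle have the same colour. In a proper colouring $u,v,w$ would then all have the other colour, which is impossible. So the matrix $M$ built in Theorem \ref{np} is not realizable.

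Any set of at most $r$ edges can be coloured properly. Indeed, some adjacent pair of the cycle lies in none of these edges. Colour the cycle alternately except at this pair, and give $u$ and $v$ different colours.

A set of at most $r$ strands meets at most $r$ test blocks. Delete all the other test blocks from $M$, leaving junctions with empty middle blocks in their place. Step 3 of the proof above realizes the remaining matrix, and Lemma \ref{basic} realizes the submatrix on the chosen strands.
\end{proof}

\begin{remark}
If the crossing matrix of a positive braid is symmetric, then any two strands cross an even number of times and the braid is pure. So the realization problem for arbitrary positive braids, treated in \cite{GN}, is NP-hard as well.
\end{remark}

\section{Conclusion}

\subsection{Application to the crossing number of posets}

A \emph{diagram} of a finite poset is a positive word, not necessarily pure, whose strands are the elements of the poset in some initial order, such that $x\prec y$ exactly when $x$ stays to the left of $y$. This is the combinatorial form of the function diagrams of \cite{GRU,SSU}. The \emph{crossing number} of the poset is the least $c$ for which there is a diagram in which any two strands cross at most $c$ times.

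In a diagram of $P(M)$ the initial order is not prescribed. The second statement of Lemma \ref{junction} still holds, since its proof uses only which pairs are comparable.

\begin{theorem}
1) The largest crossing number of a poset with $n$ elements is $n/4+O(n^{2/3}\log^{1/3}n)$.

2) Deciding whether a poset has crossing number at most $2$ is NP-complete.
\end{theorem}

\begin{proof}
1. Number the elements along a linear extension. The poset then equals $P(M)$ for a T0 matrix whose nonzero entries are all $\kappa(n)$. So its crossing number is at most $2\kappa(n)$, and Theorem \ref{threshold} gives the upper bound.

For the lower bound, take any diagram of the poset $P(M)$ from step 2 of the proof of Theorem \ref{threshold}. The moments $t_i$ bound $N-1$ successive intervals. By the same count, one of the $m$ pairs crosses at least
\[
(N-1)\Bigl(\frac12-\sqrt{\frac{\log n}{m}}\Bigr)=\frac n4-O\bigl(n^{2/3}\log^{1/3}n\bigr)
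\]
times.

2. A diagram with at most $n(n-1)$ letters is a certificate. Opatrny \cite{O} proved that it is NP-complete to decide whether a finite set $U$ has a linear order satisfying given conditions of the form ``$y$ is between $x$ and $z$''. Each such condition says that neither $x$ nor $z$ is the middle one of the three. So it suffices to treat conditions of the form ``$z$ is not between $x$ and $y$''.

Build a chain of layers and junctions as in Theorem \ref{np}, with label set $U\cup\{\infty\}$ and one middle block for each condition. The middle block now consists of two strands $g,g'$ with $M_{gg'}=1$. For the condition on $x,y,z$ put
\[
L_x=L_y=\{g'\},\qquad L_z=L_\infty=\{g\},
\]
and let the other sets $L$ be empty. By Lemma \ref{junction} the matrix $M$ is T0.

Suppose that $P(M)$ has a diagram with at most two crossings per pair. Append a word that restores the initial order by exchanging only the pairs that crossed once. Now every incomparable pair crosses exactly twice. Close the time interval into a circle. By Lemmas \ref{junction} and \ref{layer}, the moments $t_i$ have the same cyclic order in all junctions. Cut this cyclic order at $\infty$ to obtain a linear order of $U$. For each condition, the moments at which $g'$ is to the left of $g$ form an arc that contains $t_x,t_y$ and avoids $t_z,t_\infty$. Hence $z$ is not between $x$ and $y$.

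Conversely, let a linear order of $U$ satisfy all the conditions. Choose generic moments $\theta_i\in(0,2\pi)$ in this order, with $\theta_\infty$ last. For each condition, exchange $g$ and $g'$ just before the earlier of $\theta_x,\theta_y$ and just after the later. Move the layers, and insert the words at the junctions, as in step 3 of the proof of Theorem \ref{np}. Comparable strands belong to different blocks and never cross, and all other pairs cross twice. This is the required diagram.
\end{proof}

\subsection{Remaining cases}

The conjecture of \cite{BGKN} holds for $n\le6$ by \cite{SY,OSY}, and fails for $n\ge10$ by Theorem \ref{ten}. We have not decided the cases $n=7,8,9$. By Lemma \ref{tour}, each of them is a finite question about matrices with entries $0$ and $1$. The order of the error term in Theorem \ref{threshold} also remains to be determined.

\begin{thebibliography}{99}

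\bibitem{AS} N. Alon, J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BGKN} J. Burillo, M. Gutierrez, S. Krsti\'c, Z. Nitecki, Crossing matrices and Thurston's normal form for braids, \emph{Topology Appl.} \textbf{118} (2002), 293--308.

\bibitem{DM} B. Dushnik, E. W. Miller, Partially ordered sets, \emph{Amer. J. Math.} \textbf{63} (1941), 600--610.

\bibitem{GRU} M. C. Golumbic, D. Rotem, J. Urrutia, Comparability graphs and intersection graphs, \emph{Discrete Math.} \textbf{43} (1983), 37--46.

\bibitem{GP} J. E. Goodman, R. Pollack, On the combinatorial classification of nondegenerate configurations in the plane, \emph{J. Combin. Theory Ser. A} \textbf{29} (1980), 220--235.

\bibitem{GN} M. Gutierrez, Z. Nitecki, Crossing matrices of positive braids, arXiv:1805.12189.

\bibitem{H} T. Hiraguchi, On the dimension of partially ordered sets, \emph{Sci. Rep. Kanazawa Univ.} \textbf{1} (1951), 77--94.

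\bibitem{LB} C. G. Lekkerkerker, J. Ch. Boland, Representation of a finite graph by a set of intervals on the real line, \emph{Fund. Math.} \textbf{51} (1962), 45--64.

\bibitem{L} L. Lov\'asz, Coverings and colorings of hypergraphs, \emph{Proc. 4th Southeastern Conference on Combinatorics, Graph Theory, and Computing} (1973), 3--12.

\bibitem{O} J. Opatrny, Total ordering problem, \emph{SIAM J. Comput.} \textbf{8} (1979), 111--114.

\bibitem{OSY} Y. Ozawa, A. Shimizu, Y. Yaguchi, The CN matrix of a pure braid projection, preprint, 2025.

\bibitem{PT} J. Pach, G. T\'oth, How many ways can one draw a graph?, \emph{Combinatorica} \textbf{26} (2006), 559--576.

\bibitem{SY} A. Shimizu, Y. Yaguchi, Characterization of the OU matrix of a braid diagram, \emph{Topology Appl.} (2025).

\bibitem{SY2} A. Shimizu, Y. Yaguchi, Cabled braids and their crossing matrices, arXiv:2608.29486.

\bibitem{SSU} J. B. Sidney, S. J. Sidney, J. Urrutia, Circle orders, $n$-gon orders and the crossing number, \emph{Order} \textbf{5} (1988), 1--10.

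\end{thebibliography}

\end{document}
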